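\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\DA}{D^\alpha}
\newcommand{\LL}{L^1(\mathbb Q_p)}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{defin}{Definition}
\begin{document}
\pagestyle{plain}
\title{The $p$-Adic Porous Medium Equation:\\ a Short Proof of Mild Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khrennikov and Kochubei proved that the closure of the $p$-adic porous medium operator $u\mapsto \DA(\varphi(u))$ is $m$-accretive in $\LL$, so that the corresponding Cauchy problem has a unique mild solution. We give a short elementary proof, valid for every $\alpha>0$. For a dense set of right-hand sides, the stationary equation is solved by an explicit iteration, with no regularization and no compactness argument. We also show that the operator is already closed, and therefore $m$-accretive itself.
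\end{abstract}

\bigskip
{\bf Key words: }\ $p$-adic porous medium equation; Vladimirov operator; $m$-accretive operator; mild solution

\medskip
{\bf MSC 2020}. Primary: 35K55. Secondary: 11S80; 35R11; 47H06.

\section{Introduction}

Linear parabolic equations with a $p$-adic spatial variable have been studied for several decades. In particular, the heat equation for Vladimirov's operator $\DA$ is understood in great detail; see \cite{BGPW,K2001,VVZ}.

The nonlinear theory is younger. One of its basic examples is the $p$-adic porous medium equation
\begin{equation}
\label{1.1}
\frac{\partial u}{\partial t}+\DA (\varphi (u))=0,\quad t>0,\ x\in \Qp,
\end{equation}
introduced by Khrennikov and Kochubei \cite{KK} for a continuous strictly increasing $\varphi$ with $|\varphi(s)|\le C|s|^m$, $m\ge 1$. Let $A$ be the realization of $\DA$ in $\LL$. The main theorem of \cite{KK} states that the closure of $A\varphi=A\circ\varphi$ is $m$-accretive, which gives a unique mild solution for each integrable initial function.

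The proof in \cite{KK} takes solutions of a regularized stationary equation from the theory of Br\'ezis--Strauss \cite{BS} and Crandall--Pierre \cite{CP}. It removes the regularization by a compactness argument, for which a second semigroup, acting on a ball, is constructed and its generator is compared with $A$. The assumption $\alpha>1$ is in force there from Section 3.2 on. The multi-dimensional version \cite{AKK} follows the same plan. For the equation on a ball, see \cite{K2018}.

In this paper we prove the theorem directly. On integrable functions that are constant on all balls of a fixed radius, $A$ is a multiple of $I-P$, where $P$ is a linear contraction. For such functions, the stationary equation $u+\lambda A\varphi(u)=f$ becomes
\begin{equation}
\label{1.2}
u+a\varphi(u)=f+aP\varphi(u),\quad a>0.
\end{equation}
The left-hand side can be inverted pointwise, which suggests an iteration. This iteration need not be a strict contraction, but the norms of its increments are bounded by the terms of a telescoping series, and that is enough. No result of \cite{BS,CP,KK} is used in the proof. As in \cite{KK}, the passage from $m$-accretivity to mild solutions is the Crandall--Liggett theorem.

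Several ingredients come from earlier work. Writing an ultrametric heat semigroup as a mixture of averaging operators is the starting point of \cite{BGPW}. It was noticed in \cite{K2018} that, on a ball, the nonlinear resolvent preserves local constancy. The accretivity of $A\varphi$ is classical \cite{BS,CP}, and we include the standard argument. The iteration for (\ref{1.2}) was used on $\mathbb R^n$ by del Teso, Endal and Jakobsen \cite{DEJ}, who apply Banach's fixed point theorem under a Lipschitz bound on $\varphi$. We replace that bound by a telescoping estimate of the kind familiar from Caristi's theorem \cite{Ca}. Finally, (\ref{1.2}) can be viewed as an equation on an infinite weighted graph. Much more general equations on graphs are solved in \cite{BKSW,BSW} by approximation with finite subgraphs; we do not need those results.

Section 2 fixes the notation. The formula for $A$ is obtained in Section 3, and the theorem is proved in Section 4, for all $\alpha>0$ and a somewhat wider class of functions $\varphi$. Section 5 is a supplement. There we show that $A\varphi$ is closed, so that it is $m$-accretive itself, and that this fails for powers $m<1$.

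\section{Preliminaries}

{\it 2.1. Locally constant functions and the heat kernel} \cite{K2001,VVZ}.

The ball $B_k=\{x\in\Qp:\ |x|_p\le p^k\}$, $k\in\mathbb Z$, is an additive subgroup of $\Qp$ of Haar measure $p^k$. Let $\Delta_k$ be its indicator function. We work in the real space $\LL$, whose norm is denoted by $\|\cdot\|$. A contraction is a linear operator of norm at most 1.

Let $X_l$ be the closed subspace of $\LL$ formed by the functions that are constant on each coset of $B_{-l}$. These subspaces increase with $l$. Their union contains all locally constant functions with compact support, so it is dense in $\LL$. Since each coset has measure $p^{-l}$,
\begin{equation}
\label{2.1}
\sup_x|v(x)|\le p^l\|v\|,\quad v\in X_l.
\end{equation}
The averaging operator $E_kv=p^k\Delta_{-k}*v$ is a contraction from $\LL$ to $X_k$, and it is the identity on $X_k$.

Fix $\alpha>0$. The Vladimirov operator $\DA$ is the Fourier multiplier with the symbol $|\xi|_p^\alpha$. Its heat kernel is
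\begin{equation}
\label{2.2}
Z(t,x)=\sum_{k\in\mathbb Z}c_k(t)p^k\Delta_{-k}(x),\qquad
c_k(t)=e^{-p^{k\alpha}t}-e^{-p^{(k+1)\alpha}t},\quad t>0.
\end{equation}
Indeed, the Fourier transform of $p^k\Delta_{-k}$ is $\Delta_k$, and $\sum_kc_k(t)\Delta_k(\xi)=e^{-t|\xi|_p^\alpha}$. The same computation gives $Z(t,\cdot)*Z(s,\cdot)=Z(t+s,\cdot)$. Note that $c_k(t)>0$ and $\sum_kc_k(t)=1$.

\bigskip
{\it 2.2. Nonlinear semigroups} \cite{Ba,CL}.

An operator $B$ in a real Banach space $X$, possibly multi-valued, is identified with its graph, and $\overline B$ denotes the closure of that graph. The operator is accretive if
$$
\|u-\hat u\|\le\|u-\hat u+\lambda(g-\hat g)\|\quad\text{for all }(u,g),(\hat u,\hat g)\in B,\ \lambda>0.
$$
It is $m$-accretive if, in addition, the range of $I+\lambda B$ is $X$ for every $\lambda>0$.

A mild solution of $u'+Bu\ni0$, $u(0)=\psi$, is a continuous function $u:[0,\infty)\to X$ that is, on each bounded interval, a uniform limit of step functions produced by the implicit Euler scheme as the mesh and the errors tend to zero. The Crandall--Liggett theorem (\cite{CL}; \cite{Ba}, Chapter 4) says: {\it if $B$ is $m$-accretive, then this problem has exactly one mild solution for each $\psi$ in the closure of the domain of $B$.}

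\section{The Vladimirov Operator on Locally Constant Functions}

By (\ref{2.2}), the convolution operators $S(t)v=Z(t,\cdot)*v$ form a semigroup of contractions on $\LL$, and
\begin{equation}
\label{3.1}
S(t)=\sum_{k\in\mathbb Z}c_k(t)E_k.
\end{equation}
We use the same realization of $\DA$ as \cite{KK}, namely the one for which $S(t)=e^{-tA}$.

\begin{defin}
We set $Av=\lim\limits_{t\downarrow0}t^{-1}(v-S(t)v)$. The domain $D(A)$ consists of those $v\in\LL$ for which the limit exists in $\LL$.
\end{defin}

\begin{prop}
For each $l\in\mathbb Z$ we have $X_l\subset D(A)$, and there is a contraction $P:X_l\to X_l$ such that
\begin{equation}
\label{3.2}
Av=p^{l\alpha}(v-Pv),\quad v\in X_l.
\end{equation}
\end{prop}

{\it Proof}. If $v\in X_l$, then $E_kv=v$ for $k\ge l$, so that
$$
\frac{v-S(t)v}{t}=\sum_{k<l}\frac{c_k(t)}{t}\,(v-E_kv).
$$
Put $d_k=p^{(k+1)\alpha}-p^{k\alpha}$. Then $0<c_k(t)/t\le d_k$, $c_k(t)/t\to d_k$ as $t\downarrow0$, and $\sum_{k<l}d_k=p^{l\alpha}$. Since $\|v-E_kv\|\le2\|v\|$, we may pass to the limit term by term. This gives (\ref{3.2}) with $P=p^{-l\alpha}\sum_{k<l}d_kE_k$, a convex combination of contractions of $X_l$. $\qquad\blacksquare$

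\medskip
In particular, $S(t)v\to v$ as $t\downarrow 0$ on a dense subspace, so the semigroup is strongly continuous.

\section{The Nonlinear Equation: the Main Result}

Let $\varphi:\mathbb R\to\mathbb R$ be continuous and nondecreasing. We assume that for each $M>0$ there is a constant $C_M$ with
\begin{equation}
\label{4.1}
|\varphi(s)|\le C_M|s|\quad\text{for }|s|\le M.
\end{equation}
The functions admitted in \cite{KK} satisfy this with $C_M=CM^{m-1}$. The operator $A\varphi:u\mapsto A(\varphi(u))$ has the domain
$$
D(A\varphi)=\{u\in\LL:\ \varphi(u)\in D(A)\}.
$$
Following \cite{KK}, we understand the Cauchy problem for Eq. (\ref{1.1}) as
\begin{equation}
\label{4.2}
\frac{\partial u}{\partial t}+\overline{A\varphi}(u)\ni0,\qquad u(0)=\psi.
\end{equation}
The inclusion is in fact an equation, since $\overline{A\varphi}$ is single-valued (Section 5).

\begin{teo}
For every $\alpha>0$, the operator $\overline{A\varphi}$ is $m$-accretive in $\LL$. For every $\psi\in\LL$, the problem (\ref{4.2}) has exactly one mild solution.
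\end{teo}

{\it Proof}. Since $\varphi$ is nondecreasing, for $a>0$ and $r,s\in\mathbb R$ we have
\begin{equation}
\label{4.3}
\bigl|r-s+a(\varphi(r)-\varphi(s))\bigr|=|r-s|+a|\varphi(r)-\varphi(s)|.
\end{equation}
Fix $\lambda>0$.

\medskip
{\it Step 1: accretivity}. Let $u,\hat u\in D(A\varphi)$ and $z=\varphi(u)-\varphi(\hat u)$. Using $\|S(t)z\|\le\|z\|$ and then (\ref{4.3}), we get
$$
\Bigl\|u-\hat u+\frac\lambda t\,(z-S(t)z)\Bigr\|\ge\Bigl\|u-\hat u+\frac\lambda t\,z\Bigr\|-\frac\lambda t\,\|z\|=\|u-\hat u\|.
$$
Letting $t\downarrow0$ shows that $A\varphi$ is accretive. Hence so is its closure.

\medskip
{\it Step 2: the equation $u+\lambda A\varphi(u)=f$ is solvable for each $f\in X_l$}. Put $a=\lambda p^{l\alpha}$. By (\ref{3.2}), it suffices to solve Eq. (\ref{1.2}) with $u,\varphi(u)\in X_l$.

The map $s\mapsto s+a\varphi(s)$ is a bijection of $\mathbb R$, and $|s+a\varphi(s)|=|s|+a|\varphi(s)|$. So for each $h\in X_l$ there is a unique function $u$ with $u+a\varphi(u)=h$, and both $u$ and $\varphi(u)$ lie in $X_l$. We can therefore define
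\begin{equation}
\label{4.4}
u_0=0,\qquad u_{n+1}+a\varphi(u_{n+1})=f+aP\varphi(u_n),\quad n\ge0.
\end{equation}
Let $b_n=a\|\varphi(u_{n+1})-\varphi(u_n)\|$. The first equation gives $\|u_1-u_0\|+b_0=\|f\|$. Subtracting consecutive equations and using (\ref{4.3}) and $\|P\|\le1$, we find
$$
\|u_{n+1}-u_n\|+b_n\le b_{n-1},\quad n\ge1.
$$
Summation yields
$$
\sum_{n\ge0}\|u_{n+1}-u_n\|\le\|f\|.
$$
Thus $u_n$ converges in $X_l$ to some $u$, and $|u_n|\le U$ where $U=\sum_{j\ge 0}|u_{j+1}-u_j|\in X_l$. By (\ref{2.1}), the convergence is also pointwise, and $U$ is bounded by some $M$. Then $|\varphi(u_n)|\le C_MU$, so $\varphi(u_n)\to\varphi(u)$ in $X_l$ by dominated convergence. In the limit, (\ref{4.4}) becomes (\ref{1.2}).

\medskip
{\it Step 3: conclusion}. Given $f\in\LL$, choose $f_j\in\bigcup_lX_l$ with $f_j\to f$. Step 2 provides $w_j$ with $w_j+\lambda A\varphi(w_j)=f_j$. By Step 1, $\|w_i-w_j\|\le\|f_i-f_j\|$. Hence $w_j$ converges to some $w$, and $A\varphi(w_j)\to(f-w)/\lambda$. This means that $f$ is in the range of $I+\lambda\overline{A\varphi}$, so $\overline{A\varphi}$ is $m$-accretive.

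By (\ref{2.1}) and (\ref{4.1}), $\varphi$ maps $X_l$ into $X_l\subset D(A)$. Therefore $D(A\varphi)$ contains every $X_l$ and is dense. The second assertion now follows from the Crandall--Liggett theorem. $\qquad\blacksquare$

\section{Closedness of the Nonlinear Operator and an Example}

The hypotheses of Section 4 give more than is asserted in \cite{KK}.

\begin{teo}
The operator $A\varphi$ is closed. Thus $\overline{A\varphi}=A\varphi$, and $A\varphi$ is $m$-accretive.
\end{teo}

{\it Proof}. Let $u_n\in D(A\varphi)$, with $u_n\to u$ and $A\varphi(u_n)\to g$ in $\LL$. Passing to a subsequence, we may assume that $u_n\to u$ almost everywhere and $|u_n|\le U\in\LL$. The set $F=\{U>1\}$ has finite measure $|F|$. Outside $F$ we have $|\varphi(u_n)|\le C_1U$, so $\varphi(u_n)$ converges in $L^1(\Qp\setminus F)$.

By (\ref{2.2}) and dominated convergence,
$$
\sup_xZ(t,x)\le\sum_{k\in\mathbb Z}p^ke^{-p^{k\alpha}t}\longrightarrow0,\quad t\to\infty.
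$$
Fix $t$ such that $|F|\sup_xZ(t,x)\le1/2$. For $z\in D(A)$ we have $z-S(t)z=\int_0^tS(\tau)Az\,d\tau$, and therefore
$$
\int\limits_F|z|\,dx\le\|z-S(t)z\|+\int\limits_F|S(t)z|\,dx\le t\|Az\|+\frac12\|z\|.
$$
It follows that
$$
\|z\|\le2t\|Az\|+2\int\limits_{\Qp\setminus F}|z|\,dx.
$$
Taking $z=\varphi(u_n)-\varphi(u_j)$, we see that $\varphi(u_n)$ is a Cauchy sequence in $\LL$. Its limit is $\varphi(u)$, by the convergence almost everywhere. The generator of a strongly continuous semigroup is closed, so $\varphi(u)\in D(A)$ and $A\varphi(u)=g$. $\qquad\blacksquare$

\medskip
{\it Example}. Condition (\ref{4.1}) cannot be dropped from Theorem 2. Let $\varphi(s)=|s|^m\operatorname{sgn}s$ with $0<m<1$, and set
$$
u(x)=\max(1,|x|_p)^{-1/m},\qquad u_N=u\Delta_N,\quad N\ge0.
$$
Then $u_N\in D(A\varphi)$ and $u_N\to u$ in $\LL$. The difference
$$
\varphi(u_{N+1})-\varphi(u_N)=p^{-N-1}(\Delta_{N+1}-\Delta_N)
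$$
belongs to $X_{-N}$ and has norm less than 1. By (\ref{3.2}), its image under $A$ has norm at most $2p^{-N\alpha}$, so $A\varphi(u_N)$ converges in $\LL$. However, $\varphi(u)=\max(1,|x|_p)^{-1}$ is not integrable. Hence $A\varphi$ is not closed. Since every $m$-accretive operator is closed, it is not $m$-accretive either.

\end{document}
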